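\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\SCont}{\mathcal{S}\mathrm{Cont}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Invariant Reeb orbits and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
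Mazzucchelli conjectured that a strict contactomorphism of a closed contact manifold has an invariant Reeb orbit as soon as it is contact-isotopic to the identity. We disprove this in every odd dimension $\geq 3$, and we identify the obstruction: for a Weinstein manifold $W$ and all large $m$, the conjecture holds on the contact boundary of $W\times\C^m$ if and only if $\chi(W)\neq 0$. We also prove the conjecture for every contact form on the standard spheres. The same methods give existence results for translated points, and Reeb flows without non-contractible closed orbits on closed manifolds with arbitrary fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Floer theory often forces a symmetry of a Reeb flow to map some Reeb orbit to itself. This paper is about what happens when the relevant Floer homology vanishes.

Let $(\Sigma,\xi)$ be a closed connected cooriented contact manifold. We write $\mathcal{C}(\xi)$ for its set of positive contact forms, $\varphi^t_R$ for the Reeb flow of a given $\alpha\in\mathcal{C}(\xi)$, and $\Cont_0(\Sigma,\xi)$ for the identity component of the contactomorphism group. Following Sandon \cite{San13}, we call $x\in\Sigma$ a \textbf{translated point} of $\varphi\in\Cont_0(\Sigma,\xi)$ with \textbf{time-shift} $\eta\in\R$ if
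\[
\varphi(x)=\varphi_R^\eta(x)\quad\text{and}\quad\varphi^*\alpha|_x=\alpha|_x .
\]
The \textbf{strict} elements, those with $\varphi^*\alpha=\alpha$, form a subgroup $\SCont_0(\Sigma,\alpha)$. A strict $\varphi$ commutes with the Reeb flow, so its translated points are the points on the Reeb orbits which it maps to themselves. Such an orbit is called \textbf{$\varphi$-invariant} if it has a time-shift $\eta\neq0$.

Mazzucchelli \cite[Conjecture 1.2]{Maz15} proposed the following generalisation of the Weinstein conjecture, which is the case $\varphi=\id$.
\begin{quote}
\emph{For every $\alpha\in\mathcal{C}(\xi)$, every $\varphi\in\SCont_0(\Sigma,\alpha)$ has an invariant Reeb orbit.}
\end{quote}
Meiwes and Naef \cite{MN18} proved it for hypertight contact manifolds, if one also allows $\eta=0$.

Our main result decides the conjecture for boundaries of subcritical Weinstein manifolds in the stable range. The answer depends on a single integer. Throughout, Liouville and Weinstein manifolds are connected and of finite type.

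\begin{thm}\label{main}
Let $W$ be a Weinstein manifold and let $(\Sigma_m,\xi)$ be the ideal contact boundary of $W\times\C^m$.
\begin{enumerate}
\item[i)] If $\chi(W)\neq0$, then Mazzucchelli's conjecture holds on $(\Sigma_m,\xi)$ for every $m\geq1$.
\item[ii)] If $\chi(W)=0$, then for all sufficiently large $m$ there are $\alpha\in\mathcal{C}(\xi)$ and $\varphi\in\SCont_0(\Sigma_m,\alpha)$ such that $\varphi$ maps no Reeb orbit to itself.
\end{enumerate}
\end{thm}

For $W=T^*S^1$ there is no restriction on $m$, and $\varphi$ can be written down.

\begin{thm}\label{rotation}
Let $n\geq1$ and $d\geq2$. Give $S^1\times S^{2n}$, where $S^1=\R/\Z$, its standard contact structure $\xi$ as the ideal boundary of $T^*S^1\times\C^n$. There is $\alpha\in\mathcal{C}(\xi)$ for which the rotation of the first factor by $1/d$ is strict and maps no Reeb orbit to itself.
\end{thm}

This rotation belongs to a circle action by contactomorphisms. So the conjecture fails in every odd dimension $\geq3$, even for maps of finite order on Stein fillable manifolds. On the other hand, taking $W$ to be a point in Theorem \ref{main} gives the following.

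\begin{cor}\label{sphere}
Mazzucchelli's conjecture holds on the standard contact spheres.
\end{cor}

\begin{rem}
Sandon's conjecture \cite{San13} predicts translated points for all $\varphi\in\Cont_0(\Sigma,\xi)$. They do exist on hypertight manifolds \cite{AFM15,MN18} and on boundaries of Liouville manifolds with non-zero symplectic cohomology \cite{AM13,Rit13,Can23}; see also \cite{MN14} for the multiplicity of invariant Reeb orbits. Cant \cite{Can24} found contactomorphisms of the sphere without translated points, and Hedicke and Shelukhin \cite{HS24} gave further examples. Cant's maps have a strong attractor, which a strict contactomorphism cannot have because it preserves volume. Corollary \ref{sphere} shows that on the sphere the two conjectures really have different answers. It contains the theorem of Rabinowitz \cite{Rab78}, and it was known for symmetries given by linear rotations, see \cite{Gir84,Bah23}.
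\end{rem}

\begin{ex}
Let $B$ be a closed manifold and let $m$ be large. The conjecture holds on the boundary of $T^*B\times\C^m$ exactly when $\chi(B)\neq0$. With $B=S^3$ we get counterexamples on the simply connected manifolds $S^3\times S^{2m+2}$.

The connected sum of $g$ copies of the tight $S^1\times S^2$ bounds $F\times\C$ for a surface $F$ with $\chi(F)=1-g$. By Theorems \ref{main} and \ref{rotation}, it satisfies the conjecture exactly when $g\neq1$.
\end{ex}

The first half of Theorem \ref{main} is a case of the next statement. Here $\SH(V)$ is symplectic cohomology with $\Z_2$-coefficients and its usual grading modulo $2$.

\begin{thm}\label{existence}
Let $(\Sigma,\xi)$ be the ideal boundary of a Liouville manifold $V$. Suppose that $\SH(V)$ is infinite-dimensional, or that its Euler characteristic differs from $\chi(V)$. Then for every $\alpha\in\mathcal{C}(\xi)$ and $\varphi\in\SCont_0(\Sigma,\alpha)$, the time-shifts of the $\varphi$-invariant Reeb orbits are unbounded above and below.
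\end{thm}

The infinite-dimensional case is essentially due to Merry and Uljarevi\'c \cite{MU19}. What we add is that strictness determines the Euler characteristic of their Floer groups. This observation also bears on Sandon's conjecture.

\begin{thm}\label{translated}
Let $(\Sigma,\xi)$ be the ideal boundary of a Liouville manifold $V$.
\begin{enumerate}
\item[i)] Suppose that $\chi(V)\neq0$ and that $\varphi\in\Cont_0(\Sigma,\xi)$ preserves some contact form, for instance that it has finite order. Then $\varphi$ has a translated point with respect to every $\alpha\in\mathcal{C}(\xi)$.
\item[ii)] Let a finite group $\Gamma$ act freely on $\Sigma$ by coorientation-preserving contactomorphisms, and suppose that $|\Gamma|$ does not divide $\chi(V)$. Then every element of $\Cont_0(\Sigma/\Gamma)$ has a translated point with respect to every contact form.
\end{enumerate}
\end{thm}

When the action of $\Gamma$ extends to $V$, part ii) follows from work of Cant, Kilgore and Zhang \cite{CKZ26}. We do not assume that it extends.

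Most of the paper is devoted to the second half of Theorem \ref{main}. Handle attachment is normally used to control Reeb orbits of bounded period, as in \cite{Cie02}, whereas we must control all orbits for all time. To do so we multiply by $\C$ before each attachment. This creates a large region of the boundary where the Reeb flow is periodic. A handle attached there affects only the orbits in a small invariant neighbourhood of its attaching set. To carry a symmetry through the construction we use round handles in the sense of Asimov \cite{Asi75}, with the dynamics of Theorem \ref{rotation} built into each of them. This is where the hypothesis $\chi(W)=0$ enters.

With ordinary handles the same procedure has another consequence. Meiwes and Naef \cite{MN18} found non-contractible closed Reeb orbits on hypertight manifolds with a positive loop. In general, no hypothesis on the fundamental group alone can guarantee such orbits.

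\begin{thm}\label{contractible}
Let $W$ be any Weinstein manifold. For all sufficiently large $m$, the ideal boundary of $W\times\C^m$ has a contact form all of whose closed Reeb orbits are contractible. Every finitely presented group is the fundamental group of such a boundary.
\end{thm}

\begin{rem}
We do not determine the least possible $m$ in Theorem \ref{main} ii). Our counterexamples leave open the Weinstein conjecture, and also the variant of Mazzucchelli's conjecture in which the whole isotopy from $\id$ to $\varphi$ is strict.
\end{rem}

\section{Free pairs}\label{sec:free}

Let $(V,\lambda)$ be a Liouville manifold with Liouville vector field $Z$. For $s>0$ let $\delta_s$ be the flow of $Z$ at time $\log s$, so that $\delta_s^*\lambda=s\lambda$. The skeleton $\Sk(V)$ is the compact set of points with bounded forward orbit. Its complement is the symplectisation of the ideal boundary $\partial V$.

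A function $K$ is \textbf{homogeneous} where $dK(Z)=K$. A \textbf{radial function} is a positive homogeneous function $r$ on $V\setminus\Sk(V)$, extended continuously by zero. The assignment $r\mapsto\lambda|_{\{r=1\}}$ is a bijection between radial functions and positive contact forms on $\partial V$. Our sign convention is $\iota_{X_K}d\lambda=-dK$, so that $X_r$ restricts to the Reeb vector field on $\{r=1\}$.

A Hamiltonian $K:[0,1]\times V\to\R$ is \textbf{admissible} if it agrees outside a compact set with a homogeneous Hamiltonian $K^\infty$ on $V\setminus\Sk(V)$. We denote the time-one maps of $K$ and $K^\infty$ by $\Phi_K$ and $\Phi_K^\infty$. They agree outside a compact set. The map $\Phi_K^\infty$ commutes with all $\delta_s$ and is the lift of an element of $\Cont_0(\partial V)$. Every element of $\Cont_0(\partial V)$ arises in this way.

\begin{defn}\label{def:free}
A \textbf{free pair} on $V$ consists of an admissible Hamiltonian $K$ and a radial function $r$ such that
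\begin{enumerate}
\item[(F1)] $\Phi_K$ has no fixed points;
\item[(F2)] $r\circ\Phi^\infty_K=r$, and $\Phi_K^\infty(x)$ never lies on the $X_r$-orbit of $x$.
\end{enumerate}
\end{defn}

Condition (F2) says that the induced element of $\Cont_0(\partial V)$ is strict and maps no Reeb orbit to itself. Condition (F1) is needed for the induction.

We may multiply $r$ by a small positive constant. So we always assume that $K=K^\infty$ and $\Phi_K=\Phi_K^\infty$ on $\{r\geq1\}$, and we can arrange that $\{r<1\}$ contains any given compact set. Then $\Phi_K$ preserves $\{r\geq 1\}$ and $\{r<1\}$.

\subsection{Stabilisation}

On $\C$ we use the coordinates $I=\pi|w|^2$ and $\theta=\frac1{2\pi}\arg w\in\R/\Z$. The Liouville form is $I\,d\theta$, and $X_I=\partial_\theta$. Fix a smooth function $s:[0,\infty)\to(0,\infty)$ with
\[
s=1\text{ on }[0,\tfrac14],\qquad s\leq1\text{ on }[0,\tfrac12],\qquad s(u)=u\text{ for }u\geq\tfrac12 .
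\]
Fix also a smooth positive function $G$ on $[0,\infty)^2\setminus\{0\}$, homogeneous of degree one, with
\[
G(r,u)=u\text{ for }r\leq2u,\qquad G(r,u)\leq u+\tfrac13r .
\]
Given a free pair $(K,r)$ on $V$ and constants $c>0$ and $a\in\R$, define on $V\times\C$
\begin{equation}\label{eq:stab}
K'_t(x,w):=s(cI)\,K_t\big(\delta_{s(cI)}^{-1}x\big)+aI,\qquad r'(x,w):=G\big(r(x),cI\big).
\end{equation}
Note that $K'_t=K_t+aI$ wherever $cI\leq\frac14$ or $cI=1$.

\begin{lem}\label{stab}
The pair $(K',r')$ is free, and $K'=K'^\infty$ on $\{r'>\frac56\}$.
\end{lem}

\begin{proof}
Clearly $r'$ is a radial function. Write $u=cI$ and consider the compact set $C=\{r\leq1,\ u\leq\frac12\}$, on which $r'\leq\frac56$. Where $u\geq\frac12$ we have $K'_t=uK_t\circ\delta_u^{-1}+aI$. Where $u\leq\frac12$ and $r>1$ we have $K'=K^\infty+aI$. Both expressions are homogeneous. The complement of $C$ is invariant under the forward Liouville flow, so $K'$ is admissible and equals $K'^\infty$ outside $C$.

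Since $K'$ depends on $w$ only through $I$, its flow preserves $I$. For constant $s$, the time-one map of $sK\circ\delta_s^{-1}$ is $\delta_s\Phi_K\delta_s^{-1}$. Therefore
\[
\Phi_{K'}(x,w)=(x',w'),\qquad x'=\delta_{s(u)}\Phi_K\delta_{s(u)}^{-1}(x),\qquad |w'|=|w| .
\]
In particular $x'\neq x$, which is (F1).

By homogeneity it suffices to check (F2) far out, where $\Phi_{K'}^\infty=\Phi_{K'}$. So let $(x,w)\notin C$. If $r(x)\geq s(u)$, then $x'=\Phi_K^\infty(x)$, and hence $r'(x',w')=r'(x,w)$. The $X_{r'}$-orbit of $(x,w)$ projects into the $X_r$-orbit of $x$, which does not contain $x'$. If $r(x)<s(u)$, then $u>\frac12$, so $s(u)=u$ and both $r(x)$ and $r(x')$ are less than $u$. Thus $r'=u$ near both points. The orbit of $(x,w)$ is then a circle in $\{x\}\times\C$, and it misses $(x',w')$.
\end{proof}

\subsection{The basic example}

Let $P_l:=T^*S^1\times\C^l$, with coordinates $(\vartheta,\mu)\in\R/\Z\times\R$ and Liouville form $\mu\,d\vartheta$ on the first factor. The homogeneous function $\mu$ generates the circle action $\rho_t:\vartheta\mapsto\vartheta+t$.

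\begin{prop}\label{model}
For all $l\geq1$ and $d\geq2$ there is a radial function $r$ on $P_l$ such that $(\mu/d,r)$ is a free pair.
\end{prop}

\begin{proof}
If $K=\mu/d$ and $a=0$, then \eqref{eq:stab} gives $K'=\mu/d$. By Lemma \ref{stab} we may therefore assume that $l=1$.

The Reeb flow of the round sphere $S^3\subset\C^2$ is the Hopf flow. It preserves the torus $T=\{|w_1|=|w_2|\}$. Attach a Weinstein $1$-handle to the ball, with one foot on each side of $T$. This changes the contact form only near the feet \cite{Wei91}. We obtain a contact form on $S^1\times S^2$ whose Reeb flow still preserves $T$.

There is a loop through the handle which meets $T$ once, transversely. So the intersection number with $T$ is an isomorphism $\pi_1(S^1\times S^2)\to\Z$. A closed Reeb orbit is either disjoint from $T$, or lies in $T$ and can be pushed off it. Hence \emph{every closed Reeb orbit is contractible}.

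The contact structure is fillable and thus tight. By Eliashberg's uniqueness theorem for tight contact structures on $S^1\times S^2$, see \cite[Theorem 4.10.1]{Gei08}, it is contactomorphic to $\partial P_1$. We may assume that the coorientations agree, since $(\vartheta,\mu,w)\mapsto(\vartheta,-\mu,\bar w)$ reverses the Liouville form. We have thus found a radial function $r_0$ on $P_1$ all of whose closed orbits are contractible.

The covering
\[
\pi:P_1\to P_1,\qquad\pi(\vartheta,\mu,w)=(d\cdot\vartheta,\ \mu/d,\ w),
\]
preserves the Liouville form, and its deck group is generated by $\rho_{1/d}=\Phi_{\mu/d}$. This map has no fixed points and preserves $r:=r_0\circ\pi$. An orbit segment of $X_r$ joining a point $z$ to $\rho_{1/d}(z)$ would project to a closed orbit of $X_{r_0}$ with winding number $\pm1$ modulo $d$. There is no such orbit.
\end{proof}

Theorem \ref{rotation} is condition (F2) for this free pair, so it is now proved.

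\section{Round handles}\label{sec:handles}

Let $k,l\geq1$ and write $P=P_l$. Put
\[
E:=T^*S^{k-1}\times P,\qquad A:=\Sk(E)=S^{k-1}\times S^1 .
\]
We use $\mu$ and $\rho_t$ on any product with $P$.

\begin{defn}
A \textbf{chart} in a Liouville manifold $(V,\lambda)$ is an open embedding $\iota:N\to V$ with relatively compact image, where $N\subset E$ is a $\rho$-invariant tubular neighbourhood of $A$, such that $\iota^*\lambda=\lambda_E+df$ for a function $f$. A Hamiltonian $K$ is \textbf{standard} on the chart if $K_t\circ\iota-\mu/2$ is a constant, independent of $t$.
\end{defn}

\subsection{Attaching a round handle}\label{sec:attach}

From a chart $\iota$ in $V$ we construct a Liouville manifold $V^+(\iota)$ containing $V\times\C$. The construction is that of Weinstein \cite{Wei91}, with $P$ in place of the normal directions of the handle.

Take a radial function $r$ on $V$ with $\iota(N)\subset\{r<1\}$. Define $r'$ by \eqref{eq:stab} with $c=1$, and let $\Sigma:=\{r'=1\}$. This hypersurface contains the open set
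\[
U:=\iota(N)\times\{I=1\},
\]
on which the Reeb vector field is $\partial_\theta$. In particular $U$ is invariant under the Reeb flow. The diffeomorphism
\[
J:N\times\R/\Z\to U,\qquad J(e,\tau):=\big(\iota(e),\ \theta=\tau-f(e)\big),
\]
pulls the contact form back to $\lambda_E+d\tau$.

The model of the handle is $\mathcal{H}:=\R^{2k}\times P$, with coordinates $(q,p,z)$ and
\[
\lambda_{\mathcal H}=2p\cdot dq+q\cdot dp+\lambda_P,\qquad Z=2p\,\partial_p-q\,\partial_q+Z_P .
\]
We identify $S:=\{|q|=1\}$ with $E\times\R$ by sending $(q,p,z)$ to $((q,p-\tau q,z),\tau)$, where $\tau=q\cdot p$. Then $\lambda_{\mathcal H}|_S=\lambda_E+d\tau$. Let $S_N:=N\times(-\frac12,\frac12)\subset S$ and
\[
\mathcal{U}:=\{q=0\}\cup\bigcup_{s>5/6}\delta_s(S_N)\subset\mathcal H .
\]
This set is $\rho$-invariant. It is open, because a point with $q\neq 0$ close to a point of $\{q=0\}$ flows backwards to a point of $S$ close to $A\times\{0\}$. We define $V^+(\iota)$ by gluing $\mathcal U$ to $V\times\C$ along
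\[
\delta_s(y)\sim\delta_s(J(y)),\qquad y\in S_N,\quad s>\tfrac56 .
\]
The gluing preserves the Liouville forms. The complement of $V\times\C$ in $V^+(\iota)$ is $\{q=0\}$.

Next we choose the shape of the handle. Let $r_P$ be a radial function on $P$. Put $H:=g\circ r_P$, where $g$ is smooth and unbounded, vanishes on $[0,\epsilon']$ and has $g'>0$ on $(\epsilon',\infty)$. Set
\[
Q:=|p|^2+H(z).
\]
Then $dQ(Z)\geq0$, with strict inequality where $Q>0$. Choose $\epsilon'>0$ and then $\epsilon>0$ so small that the compact set $S\cap\{Q\leq\epsilon\}$ lies in $S_N$. Let $F$ be a smooth function with
\[
F(0)<0,\qquad F'>0\text{ on }[0,\epsilon),\qquad F=1\text{ on }[\epsilon,\infty).
\]
The \textbf{round handle} is the compact set
\[
\mathfrak h:=\{F(Q)\leq|q|^2\leq1,\ Q\leq\epsilon\}.
\]
It lies in $\mathcal U$, since $Q$ does not increase along the backward flow. The compact domain $\{r'\leq1\}\cup\mathfrak h$ meets $\mathcal U$ in $\{F(Q)-|q|^2\leq0\}$, and
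\[
d\big(F(Q)-|q|^2\big)(Z)=F'(Q)\,dQ(Z)+2|q|^2 .
\]
This is positive on the zero level, since a point of that level with $q=0$ has $0<Q<\epsilon$. So we have a smooth Liouville domain. Every point of $V^+(\iota)$ flows backwards into it, and therefore $V^+(\iota)$ is its completion. Its boundary is
\begin{equation}\label{eq:boundary}
\begin{gathered}
\Sigma^+=(\Sigma\setminus U)\sqcup U^+,\\
U^+:=\big(U\setminus J(S\cap\{Q\leq\epsilon\})\big)\cup\{|q|^2=F(Q),\ Q\leq\epsilon\}.
\end{gathered}
\end{equation}
The $P$-coordinates of $N\times\R/\Z$ and of $\mathcal H$ fit together to a smooth map $z:U^+\to P$.

\begin{lem}\label{confine}
The sets $\Sigma\setminus U$ and $U^+$ are invariant under the Reeb flow of $\Sigma^+$. On the first set this flow is the Reeb flow of $\Sigma$. Along each Reeb orbit in the second, $z$ stays in a single orbit of $X_H$.
\end{lem}

\begin{proof}
The set $\Sigma\setminus U$ is compact and invariant under the Reeb flow of $\Sigma$, and the two hypersurfaces coincide near it. This gives the first two assertions. On the first part of $U^+$ the Reeb vector field is $\partial_\tau$. On the second it is a multiple of the Hamiltonian vector field of $F(Q)-|q|^2$, whose $P$-component is $F'(Q)X_H$. So $\dot z$ is always a multiple of $X_H(z)$.
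\end{proof}

\begin{rem}\label{rem:topology}
We record the topology of the construction.
\begin{enumerate}
\item[i)] Up to simple homotopy, $V^+(\iota)$ is $V$ with $D^k\times S^1$ attached along $\iota|_A$. Simple homotopy types always refer to the compact domains.
\item[ii)] Along $A$ we have $T\mathcal H=TE\oplus\C$, where $\C$ is spanned by $Z$ and $\partial_\tau$. The differential of the gluing map is the case $t=1$ of the family of symplectic isomorphisms
\[
v\mapsto d\iota(v)-t\lambda(d\iota(v))\,\partial_\theta\quad(v\in TE),\qquad Z\mapsto tZ_V+\partial_I,\qquad\partial_\tau\mapsto\partial_\theta .
\]
As $\theta=-f$ lifts to $\R$, the differential is homotopic to $d\iota\oplus\id_\C$.
\item[iii)] In $\mathfrak h$ the Liouville field vanishes along one circle, which is Morse--Bott of index $k$. A small perturbation splits $\mathfrak h$ into Weinstein handles of indices $k$ and $k+1$. By Gray's theorem, attaching maps can be carried along Liouville homotopies. So if $V$ is Liouville homotopic to a Weinstein manifold, then so is $V^+(\iota)$.
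\end{enumerate}
\end{rem}

\subsection{Extending free pairs over a round handle}

A chart $\iota$ in $V$ and a point $b\in\C$ give a chart in $V\times\C$, with $l$ increased by one:
\[
\iota_b(e,w):=(\iota(e),\,b+w).
\]
We shrink its domain whenever necessary.

\begin{thm}\label{extension}
Suppose that $V$ carries a free pair, and let $\iota$ be any chart in $V$. Then $(V\times\C)^+(\iota_b)$ carries a free pair for some $b\in\C$.
\end{thm}

A priori the chart is unrelated to the free pair. The next lemma adapts one to the other without creating fixed points.

\begin{lem}\label{adapt}
In the situation of Theorem \ref{extension}, there are $b\in\C$ and a free pair on $V\times\C$ whose Hamiltonian is standard on $\iota_b$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{extension}]
By Lemma \ref{adapt} it suffices to show the following: if $(K,r)$ is a free pair on $V$ and $K$ is standard on $\iota$, then $V^+:=V^+(\iota)$ carries a free pair.

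Scale $r$ so that $\iota(N)\subset\{r<1\}$. Apply Lemma \ref{stab} with $c=1$ and with $a$ chosen so that $K_t\circ\iota+a=\mu/2$. Then $K'_t\circ J=\mu/2$. For the contact form $\lambda_E+d\tau$, the contact Hamiltonian $\mu/2$ generates the complete strict flow $(e,\tau)\mapsto(\rho_{t/2}(e),\tau)$. Hence $\Phi_{K'}^\infty$ preserves $U$, and
\begin{equation}\label{eq:onU}
\Phi^\infty_{K'}\big(J(e,\tau)\big)=J\big(\rho_{1/2}(e),\tau\big).
\end{equation}

Define $K^+$ to be $K'$ on $V\times\C$ and $\mu/2$ on $\mathcal U$. The overlap lies in $\{r'>\frac56\}$. There both functions are homogeneous, and they agree on $S_N$. So $K^+$ is well defined, and it is admissible. Its time-one map is $\Phi_{K'}$ on $V\times\C$ and $\rho_{1/2}$ on $\mathcal U$. This proves (F1). In the same way $\Phi^\infty_{K^+}$ is given by $\Phi_{K'}^\infty$ on $(V\times\C)\setminus\Sk(V^+)$ and by $\rho_{1/2}$ on $\mathcal U\setminus\Sk(V^+)$.

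We now shape the handle with a function $r_P$ for which $(\mu/2,r_P)$ is free, as provided by Proposition \ref{model}. Let $r^+$ be the radial function with $\{r^+=1\}=\Sigma^+$. Since $Q$ is invariant under $\rho_{1/2}$, formulas \eqref{eq:boundary} and \eqref{eq:onU} show that $\Phi_{K^+}^\infty$ preserves both $\Sigma\setminus U$ and $U^+$. Hence it preserves $r^+$.

It remains to see that no Reeb orbit of $\Sigma^+$ is mapped to itself. For orbits in $\Sigma\setminus U$ this follows from Lemma \ref{confine} and condition (F2) for $(K',r')$. On $U^+$ we have $z\circ\Phi^\infty_{K^+}=\rho_{1/2}\circ z$. So by Lemma \ref{confine}, an orbit in $U^+$ which is mapped to itself yields a point $z\in P$ such that $\rho_{1/2}(z)$ lies on the $X_H$-orbit of $z$. But each orbit of $X_H$ is a single point or an orbit of $X_{r_P}$. Both cases are excluded because $(\mu/2,r_P)$ is free.
\end{proof}

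To prove the lemma we change $K$ slowly along the new factor $\C$. Wherever this might create a fixed point, we rotate $\C$ by a non-zero angle.

\begin{proof}[Proof of Lemma \ref{adapt}]
Let $(K,r)$ be the free pair on $V$, and let $N_0\subset N$ be a compact $\rho$-invariant neighbourhood of $A$. Choose smooth compactly supported functions $D_t:V\to\R$ and $\sigma:V\to[0,1]$ with
\[
(K_t+D_t)\circ\iota=\mu/2\ \text{ near }N_0,\qquad\sigma^{-1}(1)=\iota(N_0).
\]
For large $L$ there is a cutoff function $\beta$, supported in $(0,3L)$ and equal to $1$ on $[L,2L]$, with $|\beta'|\cdot\max|D|<\frac14$. Put $I_0:=\frac32L$. Choose a function $\kappa$ supported in $(L,2L)$ with
\[
-\tfrac12\leq\kappa'\leq1,\qquad\kappa(I)=I-I_0\ \text{ near }I_0 .
\]
Let $(K',r')$ be given by Lemma \ref{stab} with $c=\frac1{12L}$ and $a=\frac12$. Thus $K'=K+\frac12I$ on $\{I\leq3L\}$. Define
\[
K''_t(x,w):=K'_t(x,w)+\beta(I)D_t(x)-\tfrac12\sigma(x)\kappa(I).
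\]
The difference $K''-K'$ has compact support, so $(K'',r')$ satisfies (F2). For $x\in\iota(N_0)$ and $I$ near $I_0$ we have $K''=\frac12\mu+\frac12I_0$. So $K''$ is standard on $\iota_b$ if $\pi|b|^2=I_0$.

We check (F1). Let $(x(t),w(t))$, $t\in[0,1]$, be a trajectory of $K''$. Then $I$ is constant along it. If $I=0$ or $I\geq3L$, it is a trajectory of $K'$ and is not closed. Otherwise
\[
\dot\theta=\tfrac12+\beta'(I)D_t(x)-\tfrac12\sigma(x)\kappa'(I).
\]
If $I\notin[L,2L]$, then $\frac14<\dot\theta<\frac34$, and so $w(1)\neq w(0)$. If $I\in[L,2L]$, then
\[
\dot\theta=\tfrac12\big(1-\sigma(x)\kappa'(I)\big)\in[0,\tfrac34].
\]
In this case $w(1)=w(0)$ forces $\dot\theta\equiv0$, and hence $\sigma(x(t))=1$ for all $t$. So $x(t)$ stays in $\iota(N_0)$, where $d\sigma=0$ because $\sigma$ is maximal there. Therefore $x(t)$ is a trajectory of $K+D$, which means that $x(t)=\iota(\rho_{t/2}(e))$ for some $e\in N_0$. Thus $x(1)\neq x(0)$.
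\end{proof}

\subsection{Realisation}\label{sec:realisation}

By attaching a \textbf{round $k$-cell} to a complex $Y$, where $k\geq1$, we mean attaching $D^k\times S^1$ along a map $S^{k-1}\times S^1\to Y$. The following is a homotopy version of Asimov's theorem on round handle decompositions \cite{Asi75}. We prove it in Appendix \ref{app}.

\begin{prop}\label{round}
Every finite connected CW complex with Euler characteristic zero is simple homotopy equivalent to a complex obtained from $S^1$ by attaching finitely many round cells.
\end{prop}

We will recognise the result of our construction by the next lemma.

\begin{lem}\label{recognition}
Let $V$ and $W$ be Weinstein manifolds, and let $h:V\to W$ be a simple homotopy equivalence such that $TV$ and $h^*TW$ are stably isomorphic as complex bundles. Then $\partial(V\times\C^{m'})$ and $\partial(W\times\C^m)$ are contactomorphic whenever their dimensions are equal and sufficiently large.
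\end{lem}

\begin{proof}
Let $V_0$ and $W_0$ be compact Weinstein domains whose completions are the two products. Their spines have dimensions independent of $m$. For large $m$, the map $h$ is covered by a complex bundle isomorphism $TV_0\to TW_0$. By the Smale--Hirsch theorem, this isomorphism is homotopic to the differential of an immersion. By general position we may assume that the immersion is injective near the spine. After shrinking $V_0$ towards its spine we get an embedding of $V_0$ into the interior of $W_0$.

Both spines have codimension at least $3$ and $h$ is simple. So the complement of the image is an $h$-cobordism with trivial torsion, and it is a product by the $s$-cobordism theorem. We obtain a diffeomorphism $V_0\to W_0$ under which the two symplectic forms are homotopic through non-degenerate $2$-forms.

Cieliebak and Eliashberg \cite[Chapter 14]{CE12} proved that two flexible Weinstein structures on a domain of dimension $>4$ are Weinstein homotopic if their symplectic forms are homotopic through non-degenerate $2$-forms. Our structures are subcritical and hence flexible. Gray's theorem now identifies the contact boundaries.
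\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
By Proposition \ref{round} there is a chain $S^1=Y_0\subset\dots\subset Y_j$ of attachments of round cells, and a simple homotopy equivalence $Y_j\to W$. Let $\zeta$ be the pullback of the complex bundle $TW$ to $Y_j$. We construct Liouville manifolds $V_0,\dots,V_j$ with the following properties.
\begin{enumerate}
\item[(a)] $V_i$ carries a free pair and is Liouville homotopic to a Weinstein manifold.
\item[(b)] There is a simple homotopy equivalence $V_i\to Y_i$ under which $TV_i$ is stably isomorphic to $\zeta|_{Y_i}$.
\end{enumerate}
Complex bundles over a circle are trivial, so Proposition \ref{model} lets us take $V_0=P_1$.

Suppose that $V_i$ is given and that the next round cell is $D^k\times S^1$. Represent its attaching map by $\gamma:A\to V_i$. By Lemma \ref{stab} we may multiply $V_i$ by copies of $\C$, and so assume that $\dim V_i=2n$ with $n>k$. Put $l=n-k$, so that $\dim E=2n$.

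The bundle $\zeta$ is trivial over $D^k\times S^1$, and a trivialisation induces a stable trivialisation of $\gamma^*TV_i$. The coordinates of $\mathcal H$ trivialise $TE|_A\oplus\C$. Since $2n>\dim A$, there is a symplectic bundle isomorphism
\[
\Theta:TE|_A\to\gamma^*TV_i
\]
which matches these stable trivialisations up to homotopy.

The restriction $\Theta|_{TA}$ is an isotropic monomorphism into the contact distribution of $V_i\times\R$. By Gromov's $h$-principle, every isotropic monomorphism is homotopic, through such, to the differential of an isotropic immersion, see \cite[Chapter 7]{CE12}. Projecting to $V_i$ gives an isotropic immersion on which $\lambda$ is exact. As $2\dim A<\dim V_i$, a generic such immersion is an embedding. The homotopy of $\Theta|_{TA}$ extends to a homotopy of $\Theta$. The isotropic neighbourhood theorem now gives a chart $\iota$ such that $\iota|_A$ is homotopic to $\gamma$ and $d\iota|_A$ is homotopic to $\Theta$.

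Let $V_{i+1}:=(V_i\times\C)^+(\iota_b)$ be given by Theorem \ref{extension}. It satisfies (a) by that theorem and Remark \ref{rem:topology} iii). It satisfies (b) by Remark \ref{rem:topology} i) and ii), since $TV_{i+1}$ and $\zeta|_{Y_{i+1}}$ are extended over the round cell by stably homotopic clutching maps.

By Lemma \ref{stab}, each $V_j\times\C^{m'}$ carries a free pair. A Liouville homotopy does not change the contact boundary. So by Lemma \ref{recognition}, for every large $m$ one of these manifolds has contact boundary $\Sigma_m$. Condition (F2) provides $\alpha$ and $\varphi$.
\end{proof}

\section{Applications}

For the existence results we use the Floer cohomology of admissible Hamiltonians. It was constructed by Merry and Uljarevi\'c \cite{MU19} and developed by Uljarevi\'c and Zhang \cite{UZ22}. We list the properties that we need, in the formulation of Cant \cite[\S1.1.3, Lemma 1.2, Proposition 1.3, \S2.1]{Can23}. Coefficients are in $\Z_2$, and all free homotopy classes of loops are included.

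\begin{enumerate}
\item Let $K$ be admissible, and suppose that $\Phi_K^\infty$ has no fixed points. Then there is a finite-dimensional $\Z_2$-graded vector space $\HF(K)$ which depends only on the contact isotopy generated by $K^\infty$. After a compactly supported perturbation of $K$, it is the cohomology of a complex generated by the fixed points of $\Phi_K$. The parity of a generator is given by the sign of $\det(1-d\Phi_K)$. Hence
\begin{equation}\label{eq:euler}
\chi(\HF(K))=\ind(\Phi_K),
\end{equation}
where $\ind$ denotes the total fixed point index.

\item Let $\{\varphi_t\}$ be a contact isotopy from $\id$ to $\varphi$, and let $\alpha\in\mathcal C(\xi)$. If $\eta$ is not the time-shift of a translated point of $\varphi$, then (1) applies to the isotopy $\varphi_t^{-1}\circ\varphi_R^{\eta t}$ and gives a group $\HF_\eta(\varphi)$. For $\eta\leq\eta'$ there are continuation maps $\HF_\eta(\varphi)\to\HF_{\eta'}(\varphi)$ which preserve the grading. They are isomorphisms if $[\eta,\eta']$ contains no time-shift. Their direct limit is $\SH(V)$.

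\item If some $\varphi\in\Cont_0(\partial V)$ has no translated point for some contact form, then $\SH(V)=0$. This also follows from \cite{AM13} together with \cite{Rit13}.
\end{enumerate}

\subsection{Invariant Reeb orbits}

Strictness enters through the following lemma.

\begin{lem}\label{index}
Let $K$ be admissible. Suppose that $\Phi_K^\infty$ has no fixed points and preserves a radial function $r$. Then $\chi(\HF(K))=\chi(V)$.
\end{lem}

\begin{proof}
Scale $r$ so that $\Phi_K=\Phi_K^\infty$ on $\{r\geq1\}$. Then $\Phi_K$ preserves the compact manifold $\{r\leq1\}$, and all its fixed points lie in the interior. This manifold is a deformation retract of $V$, so the restriction of $\Phi_K$ to it is homotopic to the identity. The Lefschetz--Hopf theorem gives $\ind(\Phi_K)=\chi(V)$. Now use \eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose that $\varphi$ has no time-shift in $[T,\infty)$ for some $T>0$. By (2), $\SH(V)\cong\HF_T(\varphi)$, which is finite-dimensional. The map $\varphi^{-1}\circ\varphi_R^T$ is strict and has no fixed points. So Lemma \ref{index} gives $\chi(\SH(V))=\chi(V)$, contrary to the hypothesis. Thus the time-shifts are unbounded above. The same argument for $\varphi^{-1}$ shows that they are unbounded below.
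\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
The Weinstein manifold $V=W\times\C^m$ is subcritical, so $\SH(V)=0$ by \cite{Cie02}. Since $\chi(V)=\chi(W)\neq0$, Theorem \ref{existence} applies.
\end{proof}

\subsection{Translated points}

\begin{lem}\label{zero}
Suppose that $\varphi\in\Cont_0(\partial V)$ has no translated point for some contact form. Then $\ind(\Phi_K)=0$ for every admissible $K$ which induces $\varphi$.
\end{lem}

\begin{proof}
The inverse $\varphi^{-1}$ has no translated point either. By (2) and (3) we have $\HF(K)=\HF_0(\varphi^{-1})\cong\SH(V)=0$. Now use \eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{translated}]
For i), suppose that $\varphi$ has no translated point with respect to $\alpha$, and let $K$ induce $\varphi$. Then $\Phi_K^\infty$ has no fixed points, and by hypothesis it preserves a radial function. Lemmas \ref{index} and \ref{zero} give $\chi(V)=0$, a contradiction.

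For ii), suppose that some element of $\Cont_0(\Sigma/\Gamma)$ has no translated point for some contact form. Lift the form and an isotopy to $\Sigma$. The lifted contactomorphism has no translated point. We obtain a radial function $r$ and a homogeneous Hamiltonian $K^\infty$, both invariant under the induced free action of $\Gamma$ on $V\setminus\Sk(V)$.

Let $\epsilon>0$ be smaller than all Reeb periods on $\Sigma/\Gamma$. Using cutoff functions of $r$, choose an admissible $K$ which vanishes near $\Sk(V)$, is a function of $r$ on $\{r\leq2\}$, equals $\epsilon r$ on $\{\frac12\leq r\leq2\}$, equals $K^\infty$ for large $r$, and is $\Gamma$-invariant on $\{r>0\}$. Then $\Phi_K$ preserves $\{r\leq1\}$ and $\{r>1\}$, and has no fixed point on $\{r=1\}$. As in Lemma \ref{index}, the first set contributes $\chi(V)$ to $\ind(\Phi_K)$.

On the second set, $\Phi_K$ commutes with $\Gamma$ and descends to a map of the quotient with compact fixed point set. Make the fixed points of this map non-degenerate by a compactly supported perturbation, and lift the perturbation. The fixed points of the lift form free $\Gamma$-orbits, and the index is constant on each orbit. Hence $\ind(\Phi_K)\equiv\chi(V)$ modulo $|\Gamma|$. By Lemma \ref{zero}, $|\Gamma|$ divides $\chi(V)$, a contradiction.
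\end{proof}

\subsection{Reeb flows without non-contractible orbits}

\begin{proof}[Proof of Theorem \ref{contractible}]
Call a radial function $r$ on $V$ \textbf{inessential} if all closed orbits of $X_r$ are contractible in $V$. Then the function $r'$ of \eqref{eq:stab} is inessential too, because a closed orbit of $X_{r'}$ projects to a point or to a closed orbit of $X_r$.

The construction of Section \ref{sec:attach}, including Lemma \ref{confine}, works verbatim for $P=\C^l$ with $r_P=|z|^2$, $A=S^{k-1}$ and the trivial circle action. It then attaches an ordinary Weinstein $k$-handle. We claim that if $r$ is inessential, then so is the radial function defined by $\Sigma^+$. Closed orbits in $\Sigma\setminus U$ are orbits of $X_{r'}$ and hence contractible. All others lie in
\[
U^+\subset\big(\iota(N)\times\{I\leq1\}\big)\cup\mathfrak h .
\]
Here $\mathfrak h$ is contractible. It meets $\iota(N)\times\{I\leq1\}$ in $J(S\cap\{Q\leq\epsilon\})$, whose inclusion into $\iota(N)\times\{I\leq1\}$ is a homotopy equivalence. So the union is contractible, and the claim follows.

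Choose a finite CW complex with one vertex which is simple homotopy equivalent to $W$. Starting from $\C$, realise its cells one at a time as in the proof of Theorem \ref{main} ii), with ordinary handles in place of round ones. We obtain a manifold $V$ with an inessential radial function to which Lemma \ref{recognition} applies. For large $m'$ the inclusion of the boundary into $V\times\C^{m'}$ is an isomorphism on $\pi_1$. So the closed orbits are contractible in the boundary as well.

For the last assertion take $W=T^*B$, where $B$ is a closed manifold with the given fundamental group.
\end{proof}

\begin{rem}
The tight $S^1\times S^2$ has a contractible positive loop of contactomorphisms \cite{HS24}. Composing a high iterate of it with $\rho_t$ gives a positive loop with non-contractible trajectories. Nevertheless, the first contact form in the proof of Proposition \ref{model} has only contractible closed Reeb orbits. So hypertightness cannot be dropped from the theorem on positive loops in \cite{MN18}, even if the trajectories are assumed to be non-contractible.
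\end{rem}

\appendix

\section{Proof of Proposition \ref{round}}\label{app}

Call a finite connected complex \textbf{round} if it satisfies the conclusion of the proposition. Round complexes have Euler characteristic zero. Attaching maps can be homotoped, or transported along simple homotopy equivalences, without changing the simple homotopy type of the result. So attaching a round cell to a round complex gives a round complex.

\underline{Claim:} Let $Y$ be round, let $k\geq1$, and let $a:S^{k-1}\to Y$ and $b:S^k\to Y$ be any maps. Then $Y\cup_ae^k\cup_be^{k+1}$ is round.

Let $A=S^{k-1}\times S^1$. Pinch off a small $k$-disc disjoint from $S^{k-1}\times\{0\}$, to get a map $A\to A\vee S^k$. Since $Y$ is connected, after a homotopy of $b$ we can compose this with $(a\circ\mathrm{pr}_1)\vee b$. Attach a round $k$-cell along the composition. It consists of the cell $e^k=D^k\times\{0\}$, attached by $a$, and the cell $D^k\times(0,1)$. Without the pinch, the attaching map of the second cell would factor through the projection to $D^k$, and so would be null-homotopic in $Y\cup_ae^k$. With the pinch it is therefore homotopic to $b$, up to orientation. This proves the claim.

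Now let $X$ be a finite connected complex with $\chi(X)=0$. After collapsing a maximal tree we may assume that it has a single vertex. The complex $X^{(0)}\vee S^1$ is round. Attach the cells of $X$ to it one at a time, using the claim with $b$ constant. Each step also adds a sphere as a wedge summand. We find that
\[
X\vee S^{j_1}\vee\dots\vee S^{j_\nu}
\]
is round for certain $j_1,\dots,j_\nu\geq1$.

Apply the claim with $a$ the inclusion of a summand $S^j$ and $b$ constant. Up to simple homotopy, this replaces $S^j$ by $S^{j+2}$. So we may assume that all the spheres have dimension $j$ or $j+1$, for a single $j$. The wedge and $X$ both have Euler characteristic zero, so the two dimensions occur equally often. Finally, the claim with $a$ and $b$ the inclusions of summands $S^j$ and $S^{j+1}$ removes these two spheres. Repeating this removes all of them, and hence $X$ is round. \qed

\begin{thebibliography}{AFM15}

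\bibitem[AFM15]{AFM15} P.~Albers, U.~Fuchs and W.~J.~Merry, \emph{Orderability and the Weinstein conjecture}, Compos. Math. \textbf{151} (2015), 2251--2272.

\bibitem[AM13]{AM13} P.~Albers and W.~J.~Merry, \emph{Translated points and Rabinowitz Floer homology}, J. Fixed Point Theory Appl. \textbf{13} (2013), 201--214.

\bibitem[Asi75]{Asi75} D.~Asimov, \emph{Round handles and non-singular Morse--Smale flows}, Ann. of Math. (2) \textbf{102} (1975), 41--54.

\bibitem[B\"ah23]{Bah23} Y.~B\"ahni, \emph{First steps in twisted Rabinowitz--Floer homology}, J. Symplectic Geom. \textbf{21} (2023).

\bibitem[Can23]{Can23} D.~Cant, \emph{Shelukhin's Hofer distance and a symplectic cohomology barcode for contactomorphisms}, arXiv:2309.00529.

\bibitem[Can24]{Can24} D.~Cant, \emph{Contactomorphisms of the sphere without translated points}, J. Symplectic Geom. \textbf{22} (2024), arXiv:2210.11002.

\bibitem[CE12]{CE12} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

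\bibitem[Cie02]{Cie02} K.~Cieliebak, \emph{Handle attaching in symplectic homology and the chord conjecture}, J. Eur. Math. Soc. \textbf{4} (2002), 115--142.

\bibitem[CKZ26]{CKZ26} D.~Cant, E.~Kilgore and J.~Zhang, \emph{Equivariant Floer cohomology for contactomorphisms of quotient spaces}, arXiv:2602.21152.

\bibitem[Gei08]{Gei08} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Stud. Adv. Math., vol.~109, Cambridge Univ. Press, 2008.

\bibitem[Gir84]{Gir84} M.~Girardi, \emph{Multiple orbits for Hamiltonian systems on starshaped surfaces with symmetries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 285--294.

\bibitem[HS24]{HS24} J.~Hedicke and E.~Shelukhin, \emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem[Maz15]{Maz15} M.~Mazzucchelli, \emph{Isometry-invariant geodesics and the fundamental group}, Math. Ann. \textbf{362} (2015), 265--280.

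\bibitem[MN14]{MN14} W.~J.~Merry and K.~Naef, \emph{On the existence of infinitely many invariant Reeb orbits}, arXiv:1411.4847.

\bibitem[MN18]{MN18} M.~Meiwes and K.~Naef, \emph{Translated points on hypertight contact manifolds}, J. Topol. Anal. \textbf{10} (2018), 289--322.

\bibitem[MU19]{MU19} W.~J.~Merry and I.~Uljarevi\'c, \emph{Maximum principles in symplectic homology}, Israel J. Math. \textbf{229} (2019), 39--65.

\bibitem[Rab78]{Rab78} P.~H.~Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. \textbf{31} (1978), 157--184.

\bibitem[Rit13]{Rit13} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

\bibitem[San13]{San13} S.~Sandon, \emph{A Morse estimate for translated points of contactomorphisms of spheres and projective spaces}, Geom. Dedicata \textbf{165} (2013), 95--110.

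\bibitem[UZ22]{UZ22} I.~Uljarevi\'c and J.~Zhang, \emph{Hamiltonian perturbations in contact Floer homology}, J. Fixed Point Theory Appl. \textbf{24} (2022), arXiv:2203.12500.

\bibitem[Wei91]{Wei91} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.

\end{thebibliography}

\end{document}
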